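# An elementary proof of the Dugger–Isaksen condition for sums-of-squares formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugger and Isaksen used algebraic $K$-theory to show that a sums-of-squares formula over a field of characteristic not 2 forces certain powers of 2 to divide certain binomial coefficients. We give a short, self-contained proof of their theorem by evaluating Hilbert series at $-1$. The only result assumed is the Hilbert basis theorem.

## 1. Introduction

Let $F$ be a field of characteristic not 2, and let $r,s,n$ be positive integers. A *sums-of-squares formula of type $[r,s,n]$* over $F$ is a polynomial identity

$$
(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_s^2)=z_1^2+\dots+z_n^2, \tag{1}
$$

where each $z_k$ is a bilinear form in $x$ and $y$ with coefficients in $F$.

**Theorem (Dugger–Isaksen [DI1]).** *Put $c=\lfloor (s-1)/2\rfloor$. If a formula of type $[r,s,n]$ exists over $F$, then $2^{c-i+1}$ divides $\binom ni$ for $n-r<i\le c$.*

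For example, there is no formula of type $[13,13,16]$, because $8$ does not divide $\binom{16}{4}=1820$.

### Previous results

Over $\mathbb R$, the theorem follows from work of Atiyah [A] in topological $K$-theory, as Yuzvinsky [Y] observed. An argument of K. Y. Lam and T. Y. Lam extends it to characteristic zero (see [Sh]). I know of two earlier proofs that cover all fields of characteristic not 2.

* Dugger and Isaksen [DI1] use (1) to construct a vector bundle of rank $n-r$ on the complement of a quadric in $\mathbb P^{s-1}$. They find generators for the Grothendieck group of the quadric and compute the Grothendieck ring of its complement by localization. They then apply Grothendieck's $\gamma$-operations. This is the simpler of the two proofs.

* Xie [X] uses Hermitian $K$-theory to prove a stronger statement, in which $c$ is replaced by the number of integers $0<j<s$ with $j\equiv0,1,2,4\pmod 8$. This number is either $c$ or $c+1$.

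Other necessary conditions over these fields have been obtained from motivic cohomology [DI2] and étale homotopy theory [DI3].

### What is new

The contribution of this paper is a new proof of the theorem of [DI1], at full strength. It uses no $K$-groups, vector bundles, Chow groups, $\gamma$-operations or free resolutions. Apart from one explicit matrix, it consists of counting dimensions of kernels and cokernels.

Let $q=y_1^2+\dots+y_s^2$, with $s$ odd. We first show that the Hilbert series of a module killed by $q$ takes a value in $2^{-c}\mathbb Z$ at $-1$. We apply this to a module built from the $z_k$, and find that

$$
(1-u)^r \ \text{ divides } \ (1+u)^n \quad\text{in } (\mathbb Z/2^{c+1})[u].
$$

Substituting $u=1+v$ gives the theorem.

The individual tools have precedents. The matrix is the classical spinor representation [ABS], viewed as a matrix factorization of $q$ [E, BEH]. Differentiating a matrix factorization to obtain a homotopy is a standard device. Avramov and Buchweitz [AB] obtained divisibility results by evaluating Hilbert series at $-1$. Polishchuk [P, §3] proved divisibility results of the same kind as our Lemma, for matrix factorizations of even isolated singularities. I therefore claim no novelty for the statement of the Lemma. None of the results of these papers is assumed below.

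## 2. Hilbert series at $-1$

We may enlarge $F$, so assume $\sqrt{-1}\in F$. If $s$ is even, setting $y_s=0$ gives a formula of type $[r,s-1,n]$ with the same $c$. So assume

$$s=2c+1.$$

Let $S=F[y_1,\dots,y_s]$, graded by degree. All gradings below are by nonnegative integers.

A finitely generated graded $S$-module $M$ has a Hilbert series

$$h_M(t)=\sum_d(\dim_F M_d)\,t^d,$$

and $(1-t)^s h_M(t)$ is a polynomial. This is Hilbert's classical theorem [AM, Theorem 11.1]. It follows by induction on the number of variables from the identity $(1-t)h_M=h_{M/y_sM}-t\,h_{\ker(y_s:M\to M)}$.

We may therefore evaluate the rational function $h_M$ at $-1$, and define

$$\chi(M)=h_M(-1)\in\mathbb Q.$$

The following properties are immediate.

* $\chi$ is additive on short exact sequences of graded modules.
* Raising all degrees by one changes the sign of $\chi$.
* $\chi(M)\in\mathbb Z$ if $\dim_F M<\infty$.
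* $\chi(S)=2^{-s}$, since $h_S(t)=(1-t)^{-s}$.

**Lemma.** *If $M$ is a finitely generated graded $S$-module and $qM=0$, then $2^c\chi(M)\in\mathbb Z$.*

*Proof.* There is a $2^c\times2^c$ matrix $D$ of linear forms in $y$ with $D^2=qI$. Indeed, put $D_0=(y_1)$ and

$$
D_k=\begin{pmatrix}
D_{k-1} & (y_{2k}+\sqrt{-1}\,y_{2k+1})I\\
(y_{2k}-\sqrt{-1}\,y_{2k+1})I & -D_{k-1}
\end{pmatrix}.
$$

By induction $D_k^2=(y_1^2+\dots+y_{2k+1}^2)I$, so we take $D=D_c$.

Let $D$ act on $L=M^{\oplus 2^c}$, with kernel $Z$ and image $B$. Since $qM=0$, we have $B\subseteq Z$. Differentiating the matrix identity $D^2=qI$ gives

$$
\frac{\partial D}{\partial y_j}\,D+D\,\frac{\partial D}{\partial y_j}=2y_jI.
$$

Applying this to an element of $Z$ shows that $y_jZ\subseteq B$ for every $j$. Thus the finitely generated module $Z/B$ is killed by all the variables, and so is finite-dimensional.

The map $D$ induces an isomorphism $L/Z\to B$ that raises degrees by one. Hence $\chi(L/Z)=-\chi(B)$, and

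$$
2^c\chi(M)=\chi(L)=\chi(Z)-\chi(B)=\chi(Z/B)\in\mathbb Z. \qquad\blacksquare
$$

## 3. Proof of the theorem

Give $P=S[x_1,\dots,x_r]$ its bigrading by $x$-degree and $y$-degree. For a finitely generated bigraded $P$-module $M$, let $M^{[m]}$ be its part of $x$-degree $m$. This is a finitely generated $S$-module, graded by $y$-degree. Put

$$
E(M)=\sum_{m\ge0}\chi(M^{[m]})\,u^m\in\mathbb Q[[u]].
$$

The module $P^{[m]}$ is a sum of copies of $S$, one for each monomial of degree $m$ in $x$. Therefore $E(P)=2^{-s}(1-u)^{-r}$.

**Step 1: construct a module killed by all the $z_k$.** Let $z$ be a bilinear form, and let $K$ be the kernel of multiplication by $z$ on $M$. The isomorphism $M/K\to zM$ raises both degrees by one, so

$$E(zM)=-u\,\bigl(E(M)-E(K)\bigr).$$

Since $E(M/zM)=E(M)-E(zM)$, it follows that

$$
E(M/zM)+uE(K)=(1+u)E(M).
$$

Let $M'$ be the direct sum of $M/zM$ and a copy of $K$ with its $x$-degrees raised by one. Then $M'$ is finitely generated and $E(M')=(1+u)E(M)$. Moreover, $M'$ is killed by $z$ and by everything that kills $M$.

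Start with $P$ and apply this construction with $z=z_1,\dots,z_n$ in turn. We obtain a finitely generated bigraded $P$-module $N$, killed by every $z_k$, with

$$
2^sE(N)=\frac{(1+u)^n}{(1-u)^r}. \tag{2}
$$

**Step 2: apply the Lemma.** Differentiating (1) with respect to $x_j$ and dividing by 2 gives

$$
x_j\,q=\sum_{k=1}^n z_k\,\frac{\partial z_k}{\partial x_j}.
$$

So every $x_jq$ kills $N$.

Choose finitely many bihomogeneous generators of $N$, and let $m$ exceed all their $x$-degrees. Then $N^{[m]}=\sum_j x_jN^{[m-1]}$, and hence $qN^{[m]}=0$. By the Lemma, the coefficient of $u^m$ in (2) satisfies

$$
2^s\chi(N^{[m]})\in 2^{s-c}\,\mathbb Z=2^{c+1}\mathbb Z.
$$

**Step 3: read off the binomial coefficients.** The series $(1+u)^n/(1-u)^r$ has integer coefficients. By Step 2, its reduction modulo $2^{c+1}$ is a polynomial $g(u)$. Thus

$$
(1+u)^n=(1-u)^r g(u)\quad\text{in }(\mathbb Z/2^{c+1})[u].
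$$

Substituting $u=1+v$ in this polynomial identity gives

$$
\sum_{i=0}^n 2^i\binom ni v^{n-i}=(-v)^r g(1+v)\quad\text{in }(\mathbb Z/2^{c+1})[v].
$$

The right side has no terms of degree less than $r$. Hence $2^{c+1}$ divides $2^i\binom ni$ whenever $n-i<r$. For $n-r<i\le c$, this says that $2^{c-i+1}$ divides $\binom ni$. $\blacksquare$

## 4. Remarks

**Comparison with the original proof.** The Lemma takes the place of the computation of the Grothendieck groups of the quadric and its complement in [DI1]. Steps 1 and 2 take the place of the vector bundle and the $\gamma$-operations. Step 3 yields the coefficients $\binom ni$ directly, whereas [DI1] first obtains a condition on $\binom{r+i-1}{i}$ and then converts it.

**The scope of the argument.** The identity (1) was used only to show that

$$x_jq\in(z_1,\dots,z_n)\quad\text{for all } j.$$

Under this weaker hypothesis on the bilinear forms $z_k$, the modulus $2^{c+1}$ is best possible. To see this, take $s=2c+1$ and $r=n=2^c$, and define the column vector $z$ by $z=Dx$. Then $qx=Dz$, so the hypothesis holds. For $i=1$ we have $2^i\binom ni=2^{c+1}$ exactly. Xie's additional factor of 2 thus requires more information from (1), and we do not reprove it here.
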